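\documentclass[10pt,letterpaper]{amsart}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
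\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The mesh threshold for defect motion]{The sharp mesh threshold for computing the motion of defects in the Q-tensor flow of liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how fine the grid must be for the energy-stable finite difference scheme of Gudibanda, Weber and Yue to reproduce the motion of defects in the Q-tensor flow as the core size $\eps$ tends to zero. In 2D there is a sharp threshold at $|\log\eps|/(2\pi\rho_0)$ grid points per core length, where $\rho_0\approx2.51$ is the distance from the real axis to the complex singularities of the defect profile. Above the threshold the computed defects obey the correct law of motion. Below it they do not move, although $h/\eps\to0$. In 3D we prove that logarithmically many points per core length suffice for disclination lines to move by curvature.
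\end{abstract}
\maketitle

\section{Introduction}

The elongated molecules of a nematic liquid crystal line up with their neighbors, but a sample is rarely aligned everywhere. Thin films contain point defects, and bulk samples are threaded by disclination lines, around which the preferred direction makes half a turn \cite{dGP}. The motion of these defects governs how the material relaxes. Their cores are smaller than the sample by orders of magnitude, so the cost of a simulation is set by the number of grid points needed in a core. We determine this number for a standard discretization of the Q-tensor model.

\subsection{Q-tensor model}
In the Landau--de Gennes theory the local order is a symmetric, trace-free $d\times d$ matrix $Q$, $d=2,3$. With one elastic constant, the free energy is
\[
E_\eps(Q)=\int_\Omega\frac12|\nabla Q|^2+\frac{f(Q)}{\eps^2},\qquad f(Q)=f_0+\frac a2\tr(Q^2)-\frac b3\tr(Q^3)+\frac c4(\tr(Q^2))^2,
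\]
where $a<0<c$, the constant $f_0$ makes $\min f=0$, and $\eps$ is the core size. Its gradient flow is
\begin{equation}\label{flow}
Q_t=\Delta Q-\eps^{-2}S(Q),\qquad S(Q)=aQ-b\Big(Q^2-\frac1d\tr(Q^2)I\Big)+c\tr(Q^2)Q.
\end{equation}
In 2D the model with three elastic constants reduces to this one, and \eqref{flow} is the Ginzburg--Landau heat flow. As $\eps\to0$, its point defects follow the gradient flow of a renormalized energy on the time scale $|\log\eps|$ \cite{Lin96,JS98,SS2}. Ginzburg--Landau line defects move by curvature \cite{Lin98,JS99}.

Zhao, Yang, Gong and Wang \cite{ZYGW} discretized Q-tensor models by invariant energy quadratization (IEQ), which uses the auxiliary quantities
\[
r(Q)=\sqrt{2f(Q)+r_*^2},\qquad P(Q)=S(Q)/r(Q),\qquad r_*>0.
\]
Gudibanda, Weber and Yue \cite{GWY} combined this with finite differences, proved convergence to weak solutions, and simulated moving defects. Further convergence results are in \cite{Yue,HLQZ} and, with fluid flow, in \cite{BW}. In all of them $\eps$ is fixed. For the scalar Allen--Cahn equation, the limiting interface motion is known to be captured when the mesh size $h$ is at most a power $\eps^p$ with $p>1$ \cite{CEGZ,NV,FP}. For vortices, there are error bounds polynomial in $1/\eps$ that rest on a spectral estimate \cite{Ba}, and resolution conditions for stationary problems such as \cite{HPP}. At the other extreme, pinning of vortices has been studied in lattice models with no resolved core \cite{ADGP}. We know of no result that locates the transition between correct motion and pinning of defects.

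Our goal is to locate it for the scheme of \cite{GWY}. In 2D, normalize $a=-1$ and $c=1$, and let $\pm i\rho_0$ be the first singularities of the radial defect profile on the imaginary axis. We prove the following dichotomy (Theorems~\ref{thm:points} and~\ref{thm:pin}):
\begin{align*}
\liminf_{\eps\to0}\frac{\eps}{h|\log\eps|}&>\frac1{2\pi\rho_0}&&\Longrightarrow&&\text{the computed defects follow the correct trajectories,}\\
\limsup_{\eps\to0}\frac{\eps}{h|\log\eps|}&<\frac1{2\pi\rho_0}&&\Longrightarrow&&\text{the computed defects stay at their initial positions.}
\end{align*}
Thus $h=o(\eps)$ is not enough, but no higher power of $\eps$ is needed, even though the scheme is only of second order. In 3D we show that disclination lines move by curvature if $\eps/h\ge C_0|\log\eps|$ (Theorem~\ref{thm:lines}).

These results concern periodic, well-prepared data, up to the first singularity of the limiting motion. They assume $\eps/h\gg\log|\log\eps|$ and a time step which, near the threshold, is at most of order $\eps^{5/2}|\log\eps|^{-5}$. We do not claim that this time step, or the mesh condition in 3D, is optimal.

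The proof makes no comparison with a solution of \eqref{flow}. We attach to each grid function a holomorphic interpolant, defined by a nonlinear equation. The failure of the momentum balance on the grid then becomes a quadrature error, which is exponentially small in $\eps/h$. This lets us derive the laws of motion by the arguments of \cite{Lin98,JS99,SS2,KMMS}. To find the exact exponent, we show by a maximum principle in the complex plane that $\pm i\rho_0$ are the only singularities of the profile in the strip $|\im z|\le\rho_0$. To prove pinning, we follow the interpolant to within a few mesh widths of the singularity and compute the force that the grid exerts on a defect. That such exponentially small effects are decided by an inner problem at a complex singularity is familiar from ordinary differential equations and maps \cite{KS,Ge}; see also \cite{FS}. The use of positivity to show that the resulting constant is nonzero goes back to \cite{Su}.

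\section{Preliminaries}

\begin{notation}
We let $\Omega=\R^d/\Z^d$, $\lambda=|\log\eps|$ and $A:B=\sum A_{ij}B_{ij}$. The energy of $v$ on a set or curve $A$ is $E_\eps(v;A)$. Limits are taken as $\eps\to0$, all statements are for small $\eps$, and constants $C$ do not depend on $\eps$, $h$ or $\Delta t$. Since $f\ge0$ is smooth, $\sqrt f$ is Lipschitz and $|S|^2\le Cf$ on bounded sets.
\end{notation}

For $d=2$ we identify $Q$ with $u=\sqrt2(Q_{11},Q_{12})\in\R^2=\C$ and scale so that $a=-1$, $c=1$. Then $f=\frac14(1-|u|^2)^2$ and $S=(|u|^2-1)u$. A defect of charge $\pm\frac12$ is a zero of $u$ of degree $\pm1$. We write $j(u)=u\times\nabla u$ and $J(u)=\frac12\curl j(u)$. The radial solution of $\Delta U=S(U)$ is $U(x)=\psi(|x|)x/|x|$, where
\begin{equation}\label{ode}
\psi''+\psi'/z-\psi/z^2=\psi^3-\psi .
\end{equation}
The function $\psi$ is odd and real analytic, $\psi'>0$, and $\psi=1-\frac12z^{-2}+O(z^{-4})$, $\psi'=z^{-3}+O(z^{-4})$ as $z\to+\infty$; see \cite{CEQ}.

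\begin{definition}
We let $[0,\rho_0)$ be the maximal interval to which $s\mapsto\psi(is)$ can be continued.
\end{definition}

Lemma~\ref{lem:profile} shows that $\rho_0$ is finite. The approximate value $2.51$, obtained from the Taylor coefficients of $\psi$, is not used below.

Fix $d_1,\dots,d_N\in\{\pm1\}$ with zero sum. Let $\ba=(a_1,\dots,a_N)$ be points of $\R^2$ that are distinct modulo $\Z^2$. Define $j_\ba$ and the renormalized energy $W$ by
\begin{gather*}
\Div j_\ba=0,\qquad\curl j_\ba=2\pi\sum d_i\delta_{a_i},\qquad\int_\Omega j_\ba=-2\pi\sum d_ia_i^\perp,\\
W(\ba)=\lim_{\ell\to0}\Big(\frac12\int_{\Omega\setminus\bigcup B_\ell(a_i)}|j_\ba|^2-\pi N|\log\ell|\Big).
\end{gather*}
Here $x^\perp=(-x_2,x_1)$, and the choice of representatives $a_i\in\R^2$ records the winding around the torus. The function $W$ is smooth. If the vector field $X$ is constant near each $a_i$, then
\begin{equation}\label{stressW}
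\int_\Omega\Big(\frac12|j_\ba|^2I-j_\ba\otimes j_\ba\Big):\nabla X=\sum_i\nabla_{a_i}W(\ba)\cdot X(a_i).
\end{equation}
Indeed, transport the form $j_\ba$ along $X$. The result differs from the form of the displaced points by an exact form, which changes the energy only to second order.

We use the following known results. In the first, $\gamma$ is the core energy constant of \cite{BBH}, and Jacobians converge in the dual of the compactly supported Lipschitz functions.

\begin{lemma}[\cite{CJ,AP}]\label{lem:lower}
If $J(v_\eps)\to\pm\pi\delta_{x_0}$ in $B_\ell(x_0)$, then $E_\eps(v_\eps;B_\ell(x_0))\ge\pi\log(\ell/\eps)+\gamma-o(1)$.
\end{lemma}

\begin{lemma}[\cite{SS1,SS2}]\label{lem:product}
Let $v_\eps:\R\times\Omega\to\C$ be uniformly bounded, with $E_\eps(v_\eps(\tau))\le(\pi N+o(1))\lambda$ uniformly in $\tau$ and $\iint|\partial_\tau v_\eps|^2\le C\lambda$. Along a subsequence, $J(v_\eps(\tau))\to J_*(\tau)$ for all $\tau$, and $\partial_\tau v_\eps\times\nabla v_\eps$ converges in distributions to a measure $V_*$ that is $L^2$ in time. The measure $J_*(\tau)/\pi$ is continuous in $\tau$ and is an integer combination of Dirac masses of total mass at most $N$. Suppose that $J_*=\pi\sum_1^Nd_i\delta_{b_i}$ on a compact interval $I$, with distinct continuous $b_i$. Then $\bb\in H^1(I)$, $V_*=-\pi\sum d_i\dot b_i^\perp\delta_{b_i}$ on $I$, and
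\[
\liminf\frac1\lambda\int_I\!\int_\Omega|\partial_\tau v_\eps|^2\ge\pi\int_I|\dot\bb|^2 .
\]
\end{lemma}

\begin{lemma}[\cite{BMR,Mi}]\label{lem:class}
A bounded solution of $\Delta v=S(v)$ in $\R^2$ with $\int f(v)<2\pi$ is either a constant of modulus one or a \emph{vortex}, that is, $e^{i\alpha}U(\cdot-y)$ or its conjugate. A vortex has $\int f(v)=\pi/2$.
\end{lemma}

\begin{lemma}[\cite{dPFK,CP}]\label{lem:coercive}
Let $\mathcal Z$ be the real span of $iU,\partial_1U,\partial_2U$, and let $\mathcal B(\phi)=\int|\nabla\phi|^2+S'(U)\phi\cdot\phi$. For compactly supported $\phi\in H^1(\R^2)$,
\[
\min_{Z\in\mathcal Z}\|\phi-Z\|_{\mathcal H}^2\le C\mathcal B(\phi),\qquad\text{where }\ \|\phi\|_{\mathcal H}^2=\|\phi\|_{H^1(B_2)}^2+\int_{|x|>1}|\nabla(\phi/U)|^2+|\re(\phi/U)|^2 .
\]
\end{lemma}

For $d=3$ we assume $b>0$. Then $\mathcal N=f^{-1}(0)=\{s_*(\mathbf n\mathbf n^\top-I/3):|\mathbf n|=1\}$ for some $s_*>0$. This is a projective plane. We put $\kappa_*=\pi s_*^2/2$.

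\begin{lemma}[{\cite[Section 2.2]{Ca}}]\label{lem:canevari}
Let $v_\eps$ be uniformly bounded Lipschitz fields of $3\times3$ Q-tensors on a closed disc $B$, with $E_\eps(v_\eps;\partial B)=o(\lambda)$, so that $v_\eps|_{\partial B}$ is uniformly close to $\mathcal N$. If its projection onto $\mathcal N$ is not contractible, then $E_\eps(v_\eps;B)\ge(\kappa_*-o(1))\lambda$.
\end{lemma}

\section{The numerical scheme}

We use the periodic grid $h\Z^d/\Z^d$. We write $D_j$ and $D_j^-$ for the forward and backward difference quotients, $D=(D_1,\dots,D_d)$ and $\Delta_h=\sum D_j^-D_j$. Grid functions are identified with their piecewise constant extensions. The grid inner product is $\ip vw=h^d\sum v:w$, and $\|\cdot\|=\|\cdot\|_2$. The scheme of \cite{GWY} for \eqref{flow} reads
\begin{equation}\label{scheme}
\begin{cases}
\dfrac{Q^{n+1}-Q^n}{\Delta t}=\Delta_hQ^{n+\frac12}-\eps^{-2}r^{n+\frac12}\overline P^{n+\frac12},\\[2mm]
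r^{n+1}-r^n=\overline P^{n+\frac12}:(Q^{n+1}-Q^n).
\end{cases}
\end{equation}
Here $Q^{n+\frac12}$ and $r^{n+\frac12}$ are averages of the levels $n$ and $n+1$, and $\overline P^{n+\frac12}=\frac32P(Q^n)-\frac12P(Q^{n-1})$. Each step is a positive definite linear system. We start with $Q^{-1}=Q^0$ and $r^0=r(Q^0)$, and we assume throughout that
\begin{equation}\label{standing}
\delta:=\frac h\eps=o\Big(\frac1{\log\lambda}\Big),\qquad\Delta t\le\eps^{5/2}\delta^5 .
\end{equation}
Let $Q(t)$ be the piecewise linear interpolant in time, and let $u(t)$ be its multilinear interpolant in space. The discrete energy density, energy and stress are
\[
e=\tfrac12|DQ|^2+\eps^{-2}f(Q),\qquad E_h=\ip1e,\qquad\Sigma_{ij}=e\,\delta_{ij}-D_iQ:D_jQ .
\]

\begin{definition}
Uniformly bounded data $Q^0$ are \emph{well-prepared}
\begin{itemize}
\item for points $\ba^0$, when $d=2$, if $j(u(0))\to j_{\ba^0}$ in distributions and
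\[
E_h(Q^0)\le N(\pi\lambda+\gamma)+W(\ba^0)+o(1),\qquad\eps\|\Delta_hQ^0-\eps^{-2}S(Q^0)\|\to0;
\]
\item for a finite disjoint union $\Gamma_0$ of smooth embedded closed curves, when $d=3$, if $e(0)/\lambda\rightharpoonup\kappa_*\mathcal H^1|_{\Gamma_0}$, and $u(0)$ converges locally uniformly off $\Gamma_0$ to an $\mathcal N$-valued map that is not contractible on small circles around $\Gamma_0$.
\end{itemize}
\end{definition}

Sampling the usual defect configurations gives such data. In 2D one takes the unimodular map with current $j_{\ba^0}$ and inserts the profile $\psi(|x-a_i^0|/\eps)$ at each defect.

\section{Analysis of the numerical scheme}

In this section we use \emph{stretched variables}: lengths are measured in units of $\eps$, and time is $s=t/\eps^2$. The torus has side $1/\eps$, the mesh size is $\delta$, and $\eps$ disappears from \eqref{scheme} and from $e$. We set
\[
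k=\frac{\Delta t}{\eps^2},\quad\nu=\frac k{\delta^2},\quad K=\frac{2\pi}\delta,\quad\Lambda=\eps^{2-d}\lambda,\qquad\text{so that}\quad\nu\le\sqrt\eps\,\delta^3,\quad\nu k\le\eps\delta^8 .
\]
The molecular field, the potential energy and the dissipation are always measured in these variables:
\[
H=\Delta_\delta Q-S(Q),\qquad\Pi=\ip1{f(Q)},\qquad\cD(s)=\int_0^s\|Q_s\|^2 .
\]
We assume only that $|Q^0|\le C$, that $E_h(Q^0)\le C\Lambda$, and that $\delta\lambda\le1$ if $d=3$. For bounded $Q$ we have
\begin{equation}\label{interp}
\|u-Q\|\le C\delta\|DQ\|,\qquad\|\nabla u-DQ\|\le C\delta\|\Delta_\delta Q\|,\qquad\|\Delta_\delta Q\|\le\|H\|+C\sqrt\Pi .
\end{equation}
By Jensen's inequality on each cell, $\|\nabla u\|\le\|DQ\|$ and $\|u_s\|\le\|Q_s\|$.

\subsection{Energy stability}
The scheme dissipates a modified energy that involves $r^n$. We need the original energy, in local form and over long times.

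\begin{lemma}\label{lem:energy}
There is $R$ such that $|Q|\le R$ for all times. Moreover, $Q_s=H+g$ with $g=g_1+g_2$, where for all $s$
\[
\int_0^s\|g_1\|^2\le C\nu^2\Lambda,\qquad\|g_2(s)\|_1\le C\eps\delta^8\Lambda,\qquad\Big\|\int_0^sg:Q_s\Big\|_1\le C\nu\Lambda .
\]
Consequently $E_h(Q(s))+\cD(s)=E_h(Q^0)+O(\nu\Lambda)$.
\end{lemma}

\begin{proof}
Put $w^n=Q^{n+1}-Q^n$ and $\theta^n=r^n-r(Q^n)$. Choose $R\ge\sup|Q^0|$ such that $S(Q):Q\ge|Q|>0$ for $|Q|\ge R-1$. Assume inductively that $|Q^n|\le R$ and $|\theta^n|\le r_*/2$ for $n\le m$. For these $n$ and $p=2,\infty$, the scheme gives
\begin{equation}\label{explicit}
w^n=k\Delta_\delta Q^n-kr^nP(Q^n)+\varpi^n,\qquad\|\varpi^n\|_p\le C\nu(\|w^n\|_p+\|w^{n-1}\|_p).
\end{equation}
Hence $|w^n|\le C\nu$ and $|\varpi^n|\le C\nu^2=o(k)$. With $\alpha=r^m/r(Q^m)\in[\frac12,\frac32]$, the value $Q^{m+1}$ is the average of $(1+2k\Delta_\delta)Q^m$ and $Q^m-2k\alpha S(Q^m)+2\varpi^m$. The first is a convex combination of values of $Q^m$. The second has norm at most $R$ by the choice of $R$. So $|Q^{m+1}|\le R$.

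Since $P=\nabla r$, Taylor's formula gives
\[
|\theta^{n+1}-\theta^n|\le C\big(|w^n-w^{n-1}|+|w^n|^2+|w^{n-1}|^2\big)|w^n| .
\]
Subtracting consecutive equations \eqref{explicit} yields $\|w^n-w^{n-1}\|\le C\nu\sum_{l=n-2}^n\|w^l\|$ for $n\ge1$. Also $\|w^0\|^2\le C\nu k\Lambda$, and $\sum_{n\le m}\|w^n\|^2=k\cD$ with $\cD=\cD((m+1)k)$. Thus $\Theta=\sum_{n\le m}|\theta^{n+1}-\theta^n|$ satisfies $\|\Theta\|_1\le C\nu k(\cD+\Lambda)$.

On the $n$th time step let $g_2=-\theta^nP(Q^n)$. By \eqref{explicit}, the remainder satisfies $k\|g_1\|\le C\nu(\|w^n\|+\|w^{n-1}\|)$. We have $P(Q^n):w^n=r(Q^{n+1})-r(Q^n)+O(|w^n|^2)$, and likewise for a partial step. Summation by parts in $n$ therefore gives $|\int_0^sg_2:Q_s|\le C\Theta+C\sum|w^n|^2$. It follows that $\|\int_0^sg:Q_s\|_1\le C\nu(\cD+\Lambda)$. The identity $\frac d{ds}E_h=-\|Q_s\|^2+\ip g{Q_s}$ now shows that $\cD\le C\Lambda$, and all the estimates follow up to time $(m+1)k$. Finally, $|\theta^{m+1}|\le\delta^{-d}\|\Theta\|_1\le C\delta^{8-d}\eps^{3-d}\lambda\to0$, which closes the induction.
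\end{proof}

By the inverse inequality, $\|g_2\|\le C\eps\delta^6\Lambda$. Hence
\begin{equation}\label{intH}
\int_0^s\|H\|^2\le C\big(\cD(s)+\nu^2\Lambda+s\,\eps^2\delta^{12}\Lambda^2\big).
\end{equation}

\subsection{A holomorphic interpolant}
For $v$ holomorphic in the tube $|\im x|<\rho$, put $\|v\|_{p,\rho}=\sup_{|y|<\rho}\|v(\cdot+iy)\|_p$. For complex $x$ the target space is complexified, to $\C^2$ if $d=2$, and products are extended bilinearly.

Fix a smooth radial function $0\le\chi\le1$ with $\chi=1$ for $|\xi|\le4\pi/3$, $\chi=0$ for $|\xi|\ge5\pi/3$, and $|\check\chi(x)|\le Ce^{-2\sqrt{|x|}}$. Let $\chi_\delta$ be the Fourier multiplier $\chi(\delta\xi)$. On its support, the symbol $\omega(\xi)=4\delta^{-2}\sum\sin^2(\delta\xi_j/2)$ of $-\Delta_\delta$ is comparable to $|\xi|^2$. We let differences act also on functions of a continuous variable. For $0<\beta\le1$ define
\[
\cG Q(x)=\sum_\xi\chi(\delta\xi)e^{-\beta\omega(\xi)}\hat Q(\xi)e^{i\xi\cdot x},\qquad\cK=-\chi_\delta\int_0^\beta e^{t\Delta_\delta}\,dt .
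\]
The sum runs over all frequencies of the torus, and $\hat Q$ is $K\Z^d$-periodic. Thus $\cG$ is a discrete convolution. Its kernel is entire and differs from that of $e^{\beta\Delta}$ by $O(\delta^2)$ in every Schwartz seminorm, on every fixed tube. The kernel of $\cK$ has $L^1$ norm at most $C\beta$, even with the submultiplicative weight
\[
\mathfrak w(x)=\exp\min\big(|x|,\sqrt{|x|/\delta}\big).
\]

Given $R_1\ge2R$, we fix $\beta$ small depending only on $R_1$ and $S$. For any $\rho$ and any $p$ with $\|p\|_{\infty,\rho}\le R_1$, the equation
\[
q=p+\cK S(q)
\]
then has a unique solution $q=q[p]$ with $\|q\|_{\infty,\rho}\le2R_1$, by contraction. Iterating the equation for the difference of two solutions gives, on real points,
\begin{equation}\label{local}
|q[p]-q[p']|\le\mathfrak m*|p-p'|,\qquad\text{for a measure $\mathfrak m\ge0$ with }\int\mathfrak w\,d\mathfrak m\le2 .
\end{equation}
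We call $Q$ \emph{$\rho$-regular} if $\|\cG Q\|_{\infty,\rho}\le R_1$. Every $Q$ with $|Q|\le R$ is $\sqrt\beta$-regular, because the heat kernel has $L^1$ norm at most $e^{1/4}$ on the slices of that tube.

\begin{lemma}\label{lem:q}
Let $Q=Q(s)$ be $\rho$-regular. Put $q=q[\cG Q]$, $\cR=\Delta_\delta q-S(q)$, $\eta=e^{-3\rho K/5}\sqrt\Lambda$, and let $z=Q-q$ on the grid. Then $\cR=(\chi_\delta-1)S(q)+\cR_0$, and
\begin{gather*}
\|\nabla q\|_{2,\rho}\le C\sqrt\Lambda,\qquad\|\nabla^2q\|_{2,\rho}\le C\|\Delta_\delta Q\|,\\
\|z\|+\|Dz\|+\|\cR_0\|_{2,\rho}+\|\cR\|_{2,\rho/20}\le C(\|H\|+\eta).
\end{gather*}
\end{lemma}

\begin{proof}
The first two bounds hold for $\cG Q$ by Plancherel's theorem. They pass to $q$ if we differentiate its equation, use $\|\nabla q\|_4^2\le C\|q\|_\infty\|\nabla^2q\|$ on each slice, and absorb the terms that carry a factor $\beta$. The function $(1-\chi_\delta)S(q)$ has frequencies at least $2K/3$. Hence it is $O(\eta)$ in $\|\cdot\|_{2,\rho/20}$, and so also on the grid. On the grid, $Q=e^{\beta\Delta_\delta}Q-\int_0^\beta e^{t\Delta_\delta}(S(Q)+H)\,dt$, so
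\[
z=(e^{\beta\Delta_\delta}-\cG)Q-\int_0^\beta e^{t\Delta_\delta}\big(H+S(Q)-S(q)+(1-\chi_\delta)S(q)\big)\,dt .
\]
The first term and its differences are $O(e^{-K^2/C}\sqrt\Lambda)$. We absorb $S(Q)-S(q)$ to bound $z$, and then use $\|De^{t\Delta_\delta}\|\le Ct^{-1/2}$ to bound $Dz$. Finally, applying $\Delta_\delta$ to the equation for $q$ gives
\[
\cR_0=\cG\big(H+S(Q)-S(q)\big)+\big(\cG-\chi_\delta e^{\beta\Delta_\delta}\big)S(q).
\]
The last term has Fourier coefficients $\chi(\delta\xi)e^{-\beta\omega(\xi)}\sum_{n\ne0}\widehat{S(q)}(\xi+Kn)$, so it is $O(\eta)$ in $\|\cdot\|_{2,\rho}$.
\end{proof}

\subsection{Balance of energy and momentum}
Test functions $\phi$ and $X$ are fixed smooth functions of the original variables. In stretched variables their derivatives of order $m$ are therefore $O(\eps^m)$. Write $\mathcal E(F)=\delta^d\sum F-\int F$ for the quadrature error. Then
\begin{equation}\label{quad}
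|\mathcal E(\phi F)|\le C(e^{-\rho K}+\eps^2)\|F\|_{1,\rho}.
\end{equation}
This follows from Poisson summation and the bound $|\int Fe^{-i\xi\cdot x}|\le e^{-\rho|\xi|}\|F\|_{1,\rho}$, because the Fourier coefficients of $\phi$ with $|\xi|>1$ have absolute sum $O(\eps^2)$. We define the \emph{grid force} by
\[
\mathcal F=\mathcal E(X\cdot\Phi),\qquad\Phi=\big((\chi_\delta-1)S(q)\big):\nabla q .
\]

\begin{lemma}\label{lem:mom}
In the setting of Lemma~\ref{lem:q}, we have $|\mathcal F|\le C(e^{-\rho K}+\eps^2)\Lambda$ and
\[
\big|\ip H{X\cdot\nabla q}-\ip\Sigma{\nabla X}-\mathcal F\big|\le C\Big(\|H\|^2+\eta^2+\eps\big(\eps\Lambda+\delta^2\Lambda+\delta\sqrt{\Lambda\Pi}\big)\Big).
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{quad}, since $\|(1-\chi_\delta)S(q)\|_{2,\rho}\le C\|\nabla q\|_{2,\rho}$. Let $Z=X\cdot\nabla q$. On the grid,
\[
H=\cR+(\Delta_\delta-S'(q))z+O(|z|^2),\qquad\|(\Delta_\delta-S'(q))Z-X\cdot\nabla\cR\|\le C\eps\sqrt\Lambda .
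\]
The operator $\Delta_\delta-S'(q)$ is symmetric, and $Z$ is bounded. By Lemma~\ref{lem:q}, and by \eqref{quad} applied to $\cR_0:\nabla q$,
\[
\ip HZ=\int\cR:Z+\mathcal F+O(\|H\|^2+\eta^2+\eps^2\Lambda).
\]
The integral is taken over a continuous variable, so the chain rule applies and gives
\[
\int\cR:Z=\int\Big(\frac12|Dq|^2+f(q)\Big)\Div X-\sum_{i,j}\int D_jX_i\;D_jq:\partial_iq(\cdot+\delta e_j).
\]
Each derivative or difference of $q$ here is within $C(\delta\sqrt\Pi+\|H\|+\eta)$ in $L^2$ of the corresponding difference of $Q$. Moreover, $\|\sqrt{f(q)}-\sqrt{f(Q)}\|\le C(\delta\sqrt\Lambda+\|z\|)$. Making these replacements proves the lemma.
\end{proof}

\begin{theorem}\label{thm:balance}
There is $C_0\ge1$, depending only on $a,b,c$ and $\sup|Q^0|$, with the following property. Consider times $0\le t'\le t''\le t_\eps$, and assume one of the following:
\begin{enumerate}
\item[(i)] $d=3$, $t_\eps\le C$ and $\eps/h\ge C_0\lambda$.
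\item[(ii)] $d=2$, $t_\eps\le C\lambda$ and $\Pi\le C$. For some fixed $\rho$ with $\lambda e^{-\rho K}=o(\eps)$, the function $Q$ is $\rho$-regular whenever $\|H\|\le1/\lambda$.
\end{enumerate}
Then, in the original variables and uniformly in $t',t''$,
\begin{align}
\ip\phi e\Big|_{t'}^{t''}&=\int_{t'}^{t''}\ip{\phi_t}e-\ip\phi{|Q_t|^2}-\ip{Q_t}{\nabla\phi\cdot DQ}\,dt+o(\lambda),\label{balE}\\
\int_{t'}^{t''}\ip{Q_t}{X\cdot DQ}\,dt&=\int_{t'}^{t''}\ip\Sigma{\nabla X}\,dt+o(\lambda),\label{balM}
\end{align}
for all smooth $\phi$ and $X$, which in case (ii) are independent of time.
\end{theorem}

\begin{proof}
In stretched variables, the permitted error in \eqref{balM} is $o(\Lambda/\eps)$. In Lemma~\ref{lem:mom} we replace $H$ by $Q_s$, and then $\nabla q$ by $DQ$. The total error per unit time is at most a constant times
\[
e^{-\rho K}\Lambda+\|H\|^2+\|Q_s\|^2+\sqrt\Lambda\,(\delta\|Q_s\|+\|g_1\|)+\|g_2\|_1+\eps\big(\eps\Lambda+\delta^2\Lambda+\delta\sqrt{\Lambda\Pi}\big).
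\]
The time interval has length $O(\eps^{-2})$ in case (i) and $O(\lambda\eps^{-2})$ in case (ii). In both cases $\delta\le C/\lambda$. Lemma~\ref{lem:energy} and \eqref{intH} show that all terms but the first have integral $o(\Lambda/\eps)$. For the first term in case (i), take $\rho=\sqrt\beta$ and $C_0=1/\rho$. In case (ii), the times with $\|H\|>1/\lambda$ have measure $O(\lambda^3)$, and there we use $\sqrt\beta$ in place of $\rho$. At the other times we use the hypothesis.

Summation by parts gives the exact identity
\[
\frac d{ds}\ip\phi e=\ip{\phi_s}e-\ip\phi{|Q_s|^2}-\ip{Q_s}{D^-\phi\cdot D^-Q}+\ip\phi{g:Q_s}.
\]
The last term has integral $O(\nu\Lambda)$, by Lemma~\ref{lem:energy} and integration by parts in time. Replacing $D^-\phi\cdot D^-Q$ by $\nabla\phi\cdot DQ$ costs at most $C\eps$ times the error rate above. The total error is $o(\Lambda)$, which is \eqref{balE}.
\end{proof}

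\section{Convergence of the scheme}

We return to the original variables.

\subsection{Point defects}
Let $d=2$, and let $Q^0$ be well-prepared for $\ba^0$. Energy and dissipation now have the same values in both sets of variables.

Let $T_\eps\le T$ be such that $\cD\le C$ at time $t=\lambda T_\eps$. Consider the stopped solution
\[
v(\tau)=u\big(\lambda\min(\max(\tau,0),T_\eps)\big).
\]
By \eqref{interp}, Lemma~\ref{lem:product} applies to $v$, and we pass to the subsequence it provides. Suppose that $J_*=\pi\sum d_i\delta_{b_i}$ on $[0,\tau_1]$, with distinct continuous $b_i$ and $\bb(0)=\ba^0$. Since $\frac d{d\tau}\int j(v)=2\int v_\tau\times\nabla v$, we obtain
\begin{equation}\label{Jconv}
J(v(\tau))\to\pi\sum d_i\delta_{b_i(\tau)},\qquad\int j(v(\tau))\to\int j_{\bb(\tau)},\qquad\text{uniformly on }[0,\tau_1].
\end{equation}
To see the uniformity, apply Lemma~\ref{lem:product} to $v$ stopped along an arbitrary convergent sequence of times. Put $\Omega_\ell=\Omega\setminus\bigcup B_\ell(b_i(\tau))$, and let $o_\ell(1)$ denote quantities that tend to zero with $\ell$. Define the excess
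\[
\cX(\tau)=W(\ba^0)-W(\bb(\tau))-\pi\int_0^\tau|\dot\bb|^2 .
\]

\begin{lemma}\label{lem:structure}
The following hold for the stopped solution, uniformly on $[0,\tau_1]$.
\begin{enumerate}
\item[(a)] In stretched variables, $\|H\|^2\le C\cD+o(1)$ and $\Pi+\|\Delta_\delta Q\|\le C$.
\item[(b)] $\cD\le W(\ba^0)-W(\bb)+o(1)$, $\cX\ge0$, and $E_\eps(v;\Omega_\ell)\le\frac12\int_{\Omega_\ell}|j_\bb|^2+\cX+o_\ell(1)+o(1)$.
\item[(c)] Assume $\cX\le1$, and consider times at which $\|H\|\to0$. For any points $x_\eps$, a subsequence of $v(x_\eps+\eps\,\cdot)$ converges locally uniformly to a constant of modulus one or to a vortex. If $\cX=0$, then, up to shifts of size $O(\eps)$, exactly $N$ sequences $x_\eps$ produce a vortex, and one of them tends to each $b_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We work in stretched variables. We have $H_s=(\Delta_\delta-S'(Q))(H+g)$. Hence, for $0\le s-s'\le1$,
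\[
\|H(s)\|\le C\|H(s')\|+C\delta^{-2}\int_{s'}^s\|g\|=C\|H(s')\|+o(1).
\]
Averaging in $s'$, or taking $s'=0$ if $s\le1$, gives the first bound. On each cell, $1-|u|^2$ differs from the interpolant of $1-|Q|^2$ by at most $C\delta^2\max|DQ|^2$. Summation by parts gives $\|DQ\|_4^2\le C\|\Delta_\delta Q\|$. Therefore
\[
\Big(\int f(u)\Big)^{1/2}\le\sqrt\Pi+C\delta^2(1+\sqrt\Pi).
\]
In the original variables, Lemma~\ref{lem:lower} with $\eps/\sqrt\vartheta$ in place of $\eps$ states that
\begin{equation}\label{inside}
\int_{B_\ell(b_i)}\frac12|\nabla v|^2+\vartheta\frac{f(v)}{\eps^2}\ge\pi\log\frac{\ell\sqrt\vartheta}\eps+\gamma-o(1).
\end{equation}
With $\vartheta=\frac14$, this gives $E_h-\Pi/2\ge\pi N\lambda-C$. So $\Pi\le C$, and \eqref{interp} completes (a). We also obtain
\begin{equation}\label{total}
E_\eps(v)+\cD\le N(\pi\lambda+\gamma)+W(\ba^0)+o(1).
\end{equation}

(b) Near $b_i$, the stream function of $j_\bb$ is $d_i\log|x-b_i|$ plus a smooth function. Truncating both parts gives a smooth divergence-free field $Y$, supported in $\Omega_\ell$, with $\|Y-j_\bb\|_{L^2(\Omega_\ell)}=o_\ell(1)$. By \eqref{Jconv}, $\int j(v)\cdot Y\to\int j_\bb\cdot Y$. Since $\frac12|\nabla v|^2\ge j(v)\cdot Y-\frac12|v|^2|Y|^2$,
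\begin{equation}\label{outside}
\frac12\int_{\Omega_\ell}|\nabla v|^2\ge W(\bb)+\pi N|\log\ell|-o_\ell(1)-o(1).
\end{equation}
Now (b) follows from \eqref{inside} with $\vartheta=1$, \eqref{total}, \eqref{outside} and the dissipation bound in Lemma~\ref{lem:product}.

(c) Taking $\vartheta=\frac12$ in one of the discs gives instead
\[
\eps^{-2}\int_{B_\ell(b_i)}f(v)\le2\cX+\pi\log2+o_\ell(1)+o(1).
\]
By (b) and \eqref{outside}, the corresponding integral over $\Omega_\ell$ is at most $\cX+o_\ell(1)+o(1)$. By (a), the rescaled maps are equicontinuous, and their limits solve $\Delta v=S(v)$. As $2+\pi\log2<2\pi$, Lemma~\ref{lem:class} identifies these limits. If $\cX=0$, there is no vortex away from the $b_i$. There is at most one near each $b_i$, since $\pi\log2<\pi$. There is at least one, because on any open set where $|v|\ge\frac12$ we have
\begin{equation}\label{noJ}
2J(v)=\curl\big((1-|v|^{-2})j(v)\big)\to0 .
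\end{equation}
\end{proof}

By Lemma~\ref{lem:profile}, $\|U\|_{\infty,\rho}$ is finite for $\rho<\rho_0$, and $e^{\beta\Delta}$ does not increase this norm. Hence, given $\rho<\rho_0$, if we choose $R_1>\|U\|_{\infty,\rho}$, then
\begin{equation}\label{regular}
Q\text{ is $\rho$-regular at the times considered in Lemma~\ref{lem:structure}(c).}
\end{equation}

\begin{theorem}\label{thm:points}
Let $d=2$, assume \eqref{standing}, and let $Q^0$ be well-prepared for $\ba^0$. Suppose that the solution of $\pi\dot\ba=-\nabla W(\ba)$, $\ba(0)=\ba^0$, has no collision on $[0,T]$. If
\[
\liminf_{\eps\to0}\frac\eps{h|\log\eps|}>\frac1{2\pi\rho_0},
\]
then $J(u(\tau|\log\eps|))\to\pi\sum d_i\delta_{a_i(\tau)}$ uniformly for $\tau\in[0,T]$.
\end{theorem}

\begin{proof}
\textbf{Step 1: Compactness.}
Fix a compact collision-free neighborhood $\mathcal A$ of the trajectory of $\ba$. Let $T_\eps\le T$ be maximal with $\cD\le1+W(\ba^0)-\min_{\mathcal A}W$. Let $\tau_1\le T$ be maximal such that $J_*$ has the form above on $[0,\tau_1]$, with $\bb\in\mathcal A$ and $\cX\le1$. By continuity and the mass bound, $J_*$ keeps this form slightly beyond any time at which it has it. It therefore suffices to show that $\bb=\ba$ and $\cX=0$ on $[0,\tau_1]$.

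Lemma~\ref{lem:structure}(b) implies $T_\eps\ge\tau_1$. The mesh condition provides $\rho<\rho_0$ with $\lambda e^{-\rho K}=o(\eps)$. By \eqref{regular}, Theorem~\ref{thm:balance}(ii) applies up to time $\lambda\tau_1$. Since $\delta\sqrt\lambda\to0$, \eqref{interp} and Lemma~\ref{lem:structure} show that $e/\lambda\rightharpoonup\pi\sum\delta_{b_i}$. They also show that $\Sigma$ differs from the stress of $v$ by $o(1)$ in $L^1(\Omega_\ell)$.

\textbf{Step 2: Passing to the limit.}
In stretched variables, $\sum D_j^-(Q\times D_jQ)=Q\times H$, and $\int\|H\|^2ds\le C$ by \eqref{intH}. So $\Div j(v)\to0$ in distributions on $(0,\tau_1)\times\Omega$. With \eqref{Jconv}, this gives $j(v)\to j_\bb$, and the convergence is weak in $L^2$ away from the defects.

Write $\nabla v=ivj_\bb+Z$. Then $v\times Z\rightharpoonup0$ away from the defects. Expanding the square and using Lemma~\ref{lem:structure}(b), we find for every interval $I$ that
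\[
\limsup\int_I\!\int_{\Omega_\ell}\frac12|Z|^2+\frac{f(v)}{\eps^2}\le\int_I\cX .
\]
The term $o_\ell(1)$ can be dropped because the left side increases as $\ell$ decreases. Now take $I$ short, and take $\phi$ affine near each $b_i(I)$. Combine \eqref{balE} with \eqref{balM} for $X=\nabla\phi$, and divide by $\lambda$. The terms of the stress that are linear in $Z$ vanish in the limit, so \eqref{stressW} gives
\[
\Big|\int_I\sum_i\big(\pi\dot b_i+\nabla_{a_i}W(\bb)\big)\cdot\nabla\phi(b_i)\Big|\le C\|\nabla^2\phi\|_\infty\int_I\cX .
\]
Thus $|\pi\dot\bb+\nabla W(\bb)|\le C\cX$ almost everywhere, and
\[
\dot\cX=-\dot\bb\cdot(\pi\dot\bb+\nabla W(\bb))\le C|\dot\bb|\cX .
\]
Gronwall's lemma gives $\cX=0$, and hence $\bb=\ba$. The limit is unique, so the whole family converges.
\end{proof}

\subsection{Disclination lines}

\begin{theorem}\label{thm:lines}
Let $d=3$, assume \eqref{standing}, and let $Q^0$ be well-prepared for $\Gamma_0$. Suppose that the curve shortening flow $\Gamma_t$ is smooth and embedded on $[0,T]$. If $\eps/h\ge C_0|\log\eps|$, then $e(t)/|\log\eps|\rightharpoonup\kappa_*\mathcal H^1|_{\Gamma_t}$ for every $t\in[0,T]$.
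\end{theorem}

\begin{proof}
Extend the unit tangent $\mathbf t$ and the curvature vector $V$ constantly along normals, and cut them off outside a thin tube.

\textbf{Step 1: Concentration.}
Let $\Psi$ be smooth, equal to $\frac12\operatorname{dist}(\cdot,\Gamma_t)^2$ near $\Gamma_t$, and positive elsewhere. Near $\Gamma_t$, put $\mu=V\cdot\nabla\Psi$. Then $\Psi_t=-\mu$, and $\nabla^2\Psi$ has the eigenvalue $1$ on the normal plane and $-\mu/(1-\mu)$ along $\mathbf t$. Consequently
\[
\Psi_te-\Sigma:\nabla^2\Psi\le C\Psi e-\tfrac12|\mathbf t\cdot DQ|^2\qquad\text{everywhere.}
\]
We use \eqref{balE} with $\phi=\Psi$, \eqref{balM} with $X=\nabla\Psi$, and Gronwall's lemma. This gives
\begin{equation}\label{conc}
\sup_t\ip\Psi e+\int_0^T\ip\Psi{|Q_t|^2}+\|\mathbf t\cdot DQ\|^2\,dt=o(\lambda).
\end{equation}

\textbf{Step 2: Upper bound.}
Fix $t_0>0$. Choose a smooth $\phi\ge0$ that is constant along normals near $\Gamma_t$, with $\phi(t_0)=1$ and $\phi_t=|V|^2\phi$ on $\Gamma_t$. Then $\int_{\Gamma_t}\phi$ is constant in time. We apply \eqref{balM} with $X=\phi(V\cdot\nabla\Psi)V$, which vanishes on $\Gamma_t$, and with $X=\phi V$. In view of \eqref{conc}, up to errors $o(\lambda)$,
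\[
\int_0^{t_0}\ip\phi{|V\cdot DQ|^2}=\int_0^{t_0}\ip{\phi|V|^2}e=-\int_0^{t_0}\ip{Q_t}{\phi V\cdot DQ}.
\]
Insert $-|Q_t|^2\le2Q_t:(V\cdot DQ)+|V\cdot DQ|^2$ into \eqref{balE}. The term with $\nabla\phi$ is $o(\lambda)$ by \eqref{conc}, and the other terms cancel. Hence
\[
E_h(Q(t_0))\le\ip{\phi(0)}{e(0)}+o(\lambda)=\big(\kappa_*\mathcal H^1(\Gamma_{t_0})+o(1)\big)\lambda .
\]

\textbf{Step 3: Lower bound.}
By Jensen's inequality and \eqref{interp}, the weighted energy and dissipation of $u$ exceed those of $Q$ by at most $o(\lambda)$. Fix a small $\ell$. Follow a point of the curve from time $0$ to time $t_0$, together with a normal circle around it of radius in $[\ell/2,\ell]$. The circles sweep out a cylinder in space-time. Cutting it along a generator gives a rectangle.

By \eqref{conc} and Fubini's theorem, for all points outside a set of length $o(1)$ we can choose the radius and the generator so that $u$ has energy $o(\lambda)$ on the rectangle and on its boundary. We apply Lemma~\ref{lem:canevari} after a bi-Lipschitz change of variables. It shows that the boundary loop is contractible, so $u$ has the same homotopy class on the initial and the final circle. This class is nontrivial. By Lemma~\ref{lem:canevari} again, the final normal disc carries energy at least $(\kappa_*-o(1))\lambda$. We integrate over arcs and let $\ell\to0$. It follows that every limit of $e(t_0)/\lambda$ dominates $\kappa_*\mathcal H^1|_{\Gamma_{t_0}}$. Step 2 gives equality.
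\end{proof}

\section{Pinning of defects in 2D}

\begin{theorem}\label{thm:pin}
Let $d=2$, assume \eqref{standing}, and let $Q^0$ be well-prepared for $\ba^0$. If
\[
\limsup_{\eps\to0}\frac\eps{h|\log\eps|}<\frac1{2\pi\rho_0},
\]
then for every $T$ we have $J(u(\tau|\log\eps|))\to\pi\sum d_i\delta_{a_i^0}$ uniformly for $\tau\in[0,T]$.
\end{theorem}

We use stretched variables throughout this section. The hypotheses give, for some $\alpha_0>0$,
\begin{equation}\label{regime}
e^{-\rho_0K}\ge\eps^{1-\alpha_0},\qquad\lambda=e^{o(K)}.
\end{equation}
By Lemma~\ref{lem:structure}(c), the initial data contain exactly $N$ vortices. Let $T_\eps\le T$ be maximal such that, up to the corresponding time, $\cD\le1$ and $|u|\ge\frac12$ outside the discs of radius $1/(\eps\lambda)$ around the initial vortices. By \eqref{noJ} and continuity, the stopped solution has $\bb\equiv\ba^0$. Lemma~\ref{lem:structure} now gives $\cD\to0$ and $\|H\|\to0$. It also shows that at every time up to the stopping time there are exactly $N$ vortices, one near each $a_i^0/\eps$.

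Fix a nonzero radial function $0\le\zeta_0\in C_c^\infty(B_1)$. After conjugating $u$ if necessary, we define the center $y_i=(y_{i1},y_{i2})$ and the phase $\alpha_i$ of the $i$th vortex by
\begin{equation}\label{ortho}
\int\zeta_0\,\big(e^{-i\alpha_i}u(y_i+\cdot)-U\big)\cdot Z=0\qquad\text{for all }Z\in\mathcal Z .
\end{equation}
By the implicit function theorem, $y_i$ is well defined and $|\dot y_i|\le C\|Q_s\|$. The theorem follows from the fact that a vortex can be nearly at rest only at special positions relative to the grid.

\begin{proposition}\label{prop:barrier}
Along any sequence of times, up to the stopping time, at which $\|H\|\le e^{-\rho_0K}/\sqrt\lambda$, we have $\sin(Ky_{ij})\to0$ for all $i$ and $j$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:pin}]
Whenever $|\sin(Ky_{ij})|\ge\frac12$, Proposition~\ref{prop:barrier} gives $\sqrt\lambda\,e^{\rho_0K}\|H\|\ge1$. Such positions fill at least a third of every interval longer than $2\delta$. By \eqref{intH} and \eqref{regime}, therefore,
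\[
|y_{ij}(s)-y_{ij}(0)|\le2\delta+C\sqrt\lambda\,e^{\rho_0K}\int_0^s\|H\|\|Q_s\|\le C\lambda^2\eps^{\alpha_0-1}=o\Big(\frac1{\eps\lambda}\Big).
\]
Both conditions defining $T_\eps$ thus hold strictly at the stopping time. Hence $T_\eps=T$, and \eqref{Jconv} is the assertion.
\end{proof}

It remains to prove Proposition~\ref{prop:barrier}. Fix such a sequence of times, and put $\rho=0.9\rho_0$. Choose $R_1>\max(2R,\|U\|_{\infty,\rho},2+e^{\rho_0^2})$. By \eqref{regular}, Lemmas~\ref{lem:q} and~\ref{lem:mom} apply to $p=\cG Q$ and $q=q[p]$. Take $X=e_j$ near the $i$th defect and $X=0$ near the others. We obtain
\begin{equation}\label{small}
\|z\|+\|\cR\|\le e^{-\rho_0K/2},\qquad\|\nabla^3q\|\le C,\qquad|\mathcal F|\le Ce^{-\rho_0K}.
\end{equation}
We will show, on the other hand, that for a constant $\Theta_0>0$,
\begin{equation}\label{force}
\mathcal F=-\Theta_0\,\delta^{-7/2}e^{-\rho_0K}\big(\sin(Ky_{ij})+o(1)\big).
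\end{equation}
Together, \eqref{small} and \eqref{force} prove the proposition. We translate by $y_i$ and remove the phase $\alpha_i$. Then the grid is $\delta\Z^2-y_i$, and $q\to U$ locally with all derivatives.

\subsection{Distance to the radial defect}

\begin{lemma}\label{lem:close}
We have $|q-U|\le\delta^{3/2}$ for real $x$ with $|x|\le\delta^{-2}$.
\end{lemma}

\begin{proof}
Let $t_1=e^{\rho_0K/4}\le\eps^{-1/4}$. The disc $B_{4t_1}$ contains no other vortex. So $q/U$ has a single-valued argument on $B_{4t_1}\setminus B_1$, and this argument is small near $\partial B_1$. Multiply it by a cutoff that vanishes on $B_1$ and equals $1$ outside $B_2$, and call the result $\varphi$. Write
\[
q=e^{i\varphi}(U+v),\qquad Y=(v,\nabla v,\nabla\varphi),\qquad m(t)=\int_{B_t}|Y|^2 .
\]
Then $v/U$ is real outside $B_2$. Moreover, $m(2t_1)\le C\lambda$, and $\|Y\|_\infty\to0$ by Lemma~\ref{lem:structure}(c).

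For $4\le t\le t_1$, let $\zeta$ be a cutoff between $B_t$ and $B_{2t}$. Let $\tilde\varphi$ be $\varphi$ minus its mean over $B_{2t}\setminus B_t$. We vary $(v,\varphi)$ in the direction $\zeta^2(v,\tilde\varphi)$. The corresponding variation of $q$ is $\dot q=\zeta^2(e^{i\varphi}v+i\tilde\varphi q)$. The energy density of $q$ is a polynomial in $Y$ with bounded coefficients. Its linear part contributes nothing to the variation, because $U$ is critical. Its quadratic part corresponds to the form $\frac12\mathcal B(v+i\varphi U)$. Using Poincar\'e's inequality on the annulus, we obtain
\[
\mathcal B\big(\zeta(v+i\tilde\varphi U)\big)\le C\big(m(2t)-m(t)\big)+o(1)\,m(2t)+\Big|\int(\Delta q-S(q))\cdot\dot q\Big| .
\]
Since $\Delta q-S(q)=(\Delta-\Delta_\delta)q+\cR$, the last term is at most
\[
C(\delta^2\|\nabla^3q\|+t\|\cR\|)\|\nabla\dot q\|\le C\delta^2\|\nabla\dot q\| .
\]
Means of $\tilde\varphi$ over unit discs are $O(\sqrt{m(2t)\log t})$. Also $|\nabla q|\le C(1+|x|)^{-1}+C|Y|$. Hence
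\[
\|\nabla\dot q\|\le C\log t\,\big(\sqrt{m(2t)}+m(2t)\big).
\]

We have $u-q=O(\delta^2)$. So $v+i\varphi U$, which equals $q-U$ on $B_1$, satisfies the orthogonality conditions \eqref{ortho} up to $O(\delta^2)$. The part of its squared $\mathcal H$ norm over $B_t$ controls $m(t)$. Lemma~\ref{lem:coercive} therefore gives $m(t)\le C\mathcal B(\zeta(v+i\tilde\varphi U))+C\delta^4$. Since $\delta^2\log t_1\to0$, filling the hole yields
\[
m(t)\le\vartheta\,m(2t)+C\delta^4\log^2t\qquad\text{with a fixed }\vartheta<1 .
\]
We iterate up to $t_1$ and use $\lambda=e^{o(K)}$. This gives $m(2\delta^{-2})\le C\delta^4\log^2\delta$. Thus $q-U$ is $O(\delta^2\log^2\delta)$ in $L^2$ on each unit disc in $B_{2\delta^{-2}}$. All its derivatives are bounded, so interpolation finishes the proof.
\end{proof}

\subsection{Continuation to the singularity}
We first isolate the vortex. Let $L=\delta^{-9/8}$, and let $G_t=e^\Delta1_{B_t}$, which is an entire function. Put
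\[
p_U=e^{\beta\Delta}U,\qquad p^{\rm in}=p_U+G_{3L}(p-p_U),\qquad q^{\rm in}=q[p^{\rm in}]\quad\text{on }\R^2 .
\]
By Lemma~\ref{lem:close} and \eqref{small}, $\|p^{\rm in}-p_U\|_{\infty,2\rho_0}\le C\delta^{3/2}$. The function $q^{\rm in}$ is entire and bounded on each tube, because the symbol of $\cK$ has compact support.

For $|\im x|<\rho_0$ and a small fixed $\gamma_0>0$, define the Lipschitz weight
\[
\dd(x)=\rho_0-|\im x|+\gamma_0\min\big(1,|x\cdot x+\rho_0^2|\big).
\]
We have $|x\cdot x+\rho_0^2|\ge\rho_0^2-|\im x|^2+|\re x|^2$. As $\dd\to0$, Lemma~\ref{lem:profile} therefore gives $\dd|U|\le\sqrt2(1+2\rho_0\gamma_0)+o(1)$. Consequently
\begin{equation}\label{potential}
|U|\le C/\dd,\qquad|S'(U)|\le3|U|^2+1\le7\dd^{-2}+C .
\end{equation}
On a tube $|\im x|\le\rho'<\rho_0$ we write $[F]_\alpha=\sup\dd^\alpha|F|$.

\begin{lemma}\label{lem:match}
There is $M$ such that $|q^{\rm in}-U|\le C\delta^{3/2}\dd^{-5/2}$ for $|\im x|\le\rho_0-M\delta$.
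\end{lemma}

\begin{proof}
Let $\cK_0=-\int_0^\beta e^{t\Delta}dt$, so that $U=p_U+\cK_0S(U)$. All constants below are independent of $\rho'$.

\textbf{Step 1: A linear estimate.}
We claim that $v=F+\cK_0S'(U)v$ implies $[v]_{5/2}\le C[F]_{5/2}$, for bounded holomorphic $v$. Normalize $[F]_{5/2}=1$ and put $w=v-F$. On real points, contraction gives $|v|\le C$, and hence $|w|+|\nabla w|\le C$. Since $\Delta w=(1-e^{\beta\Delta})S'(U)v$, \eqref{potential} gives
\[
|\Delta w|\le(7\dd^{-2}+C)|w|+C\dd^{-9/2}\qquad\text{on the tube.}
\]
Let $x=x_0+it\mathbf n$, with $x_0$ real and $\mathbf n$ a real unit vector. On the plane of points $x'=x_0+it'\mathbf n+t''\mathbf n^\perp$, the operator $-\Delta$ acts as the wave operator $\partial_{t'}^2-\partial_{t''}^2$. D'Alembert's formula gives
\[
|w(x)|\le C+\int_0^t(t-t')\sup_{|t''|\le t-t'}|\Delta w(x')|\,dt' .
\]
In this cone, $\dd(x')\ge\dd(x)+(1-C\gamma_0)(t-t')$. Moreover, $\int_0^\infty s(1+s)^{-9/2}ds=\frac4{35}$. Therefore $A=\sup e^{-\mu|\im x|}\dd^{5/2}|w|$ satisfies
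\[
A\le C+\Big(\frac45(1-C\gamma_0)^{-2}+\frac C{\mu^2}\Big)A .
\]
For small $\gamma_0$ and large $\mu$, this proves the claim.

\textbf{Step 2: The nonlinear estimate.}
For $v=q^{\rm in}-U$ we have
\[
F=(p^{\rm in}-p_U)+(\cK-\cK_0)S(q^{\rm in})+\cK_0\big(S(q^{\rm in})-S(U)-S'(U)v\big).
\]
The symbol of $\cK_0$ has order $-2$. Since $\omega=|\xi|^2+O(\delta^2|\xi|^4)$, the symbol of $\cK-\cK_0$ is bounded by $C\min(\delta^2,|\xi|^{-2})$, and each derivative gains a factor $(1+|\xi|)^{-1}$. It is thus $\delta^{3/2}$ times a symbol of order $-\frac12$.

Suppose that $[v]_{5/2}\le\eta_0(\rho_0-\rho')^{3/2}$, where $\eta_0\le1$. Then $|v|\le\eta_0/\dd$. Lemma~\ref{lem:symbol} and Step 1 give
\[
[v]_{5/2}\le C\delta^{3/2}+C\eta_0[v]_{5/2}.
\]
For small fixed $\eta_0$ it follows that $[v]_{5/2}\le C_1\delta^{3/2}$. The supposition holds at $\rho'=0$ by contraction, and $[v]_{5/2}$ is continuous in $\rho'$. So it persists up to $\rho'=\rho_0-M\delta$, where $\eta_0M^{3/2}=2C_1$.
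\end{proof}

\subsection{The force exerted by the grid}

\begin{proof}[Proof of \eqref{force}]
\textbf{Step 1: Localization.}
Let $\overline G_t$ be the periodized sum of the translates of $G_t$ to all the vortex centers. Put $p^{\rm out}=(1-\overline G_L)p$. Away from the vortices, $Q$ is locally close to a constant of modulus one. Hence $\|p^{\rm out}\|_{\infty,2\rho_0}\le R_1$. As in Lemma~\ref{lem:q}, the function $q^{\rm out}=q[p^{\rm out}]$ satisfies $\|\nabla q^{\rm out}\|_{2,2\rho_0}^2\le C(\lambda+L^2)$. Let $\Phi^{\rm in}$ and $\Phi^{\rm out}$ be formed from $q^{\rm in}$ and $q^{\rm out}$ as $\Phi$ is from $q$.

We split $X=(1-\overline G_{2L})X+\overline G_{2L}X$. By \eqref{local}, we may replace $\Phi$ by $\Phi^{\rm out}$ in the first part and by $\Phi^{\rm in}$ in the second. The error is $O(e^{-2\rho_0K})$, because $\log\mathfrak w(x)\ge\delta^{-17/16}/2\gg K$ for $|x|\ge L/4$. By \eqref{quad} and \eqref{regime}, the first part contributes at most $C(e^{-2\rho_0K}+\eps^2)(\lambda+L^2)=o(e^{-\rho_0K})$. For the second part we use Poisson summation. The terms with $|n|\ge\sqrt2$ sum to $O(L^2e^{-0.8\sqrt2\rho_0K})$. This leaves
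\begin{equation}\label{poisson}
\mathcal F=\sum_{|n|=1}e^{-iKn\cdot y_i}\int_{\R^2}G_{2L}\Phi_j^{\rm in}\,e^{-iKn\cdot x}\,dx+o(e^{-\rho_0K}).
\end{equation}
We compute the term with $n=e_1$.

\textbf{Step 2: The inner problem.}
Put $x=(-i\rho_0+\delta\zeta,\sqrt\delta\,\upsilon)$ and $V_\delta(\zeta,\upsilon)=\delta q^{\rm in}(x)$. By Lemma~\ref{lem:match}, these functions are bounded and holomorphic in a fixed complex neighborhood of each point with $\im\zeta>M+1$ and $\upsilon\in\R$. Let $V$ be a subsequential limit, and put $\zeta'=\zeta+i\upsilon^2/(2\rho_0)$. Lemmas~\ref{lem:profile} and~\ref{lem:match} give
\[
|V-\sqrt2\,e_1/\zeta'|\le C|\zeta'|^{-5/2}.
\]
For fixed $\upsilon$, Laplace inversion therefore yields
\[
V=-i\sqrt2\int_0^\infty A(\xi)e^{i\xi\zeta'}d\xi,\qquad A\text{ continuous},\qquad A(\xi)=e_1+O(\xi^{3/2})\ \text{ as }\xi\to0 .
\]
On the tube, $\Delta_\delta q^{\rm in}=\chi_\delta S(q^{\rm in})+O(1)$. We multiply by $\delta^3$ and pass to the limit. A shift by $\delta$ in $x_2$ is a shift by $\sqrt\delta$ in $\upsilon$, so it disappears. With $\chi(\xi)=\chi(\xi,0)$, the result is the Volterra equation
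\begin{equation}\label{volterra}
4\sin^2(\xi/2)\,A(\xi)=2\chi(\xi)\iint_{\substack{\xi_1,\xi_2\ge0\\ \xi_1+\xi_2\le\xi}}\big(A(\xi_1)\cdot A(\xi_2)\big)A(\xi-\xi_1-\xi_2)\,d\xi_1d\xi_2 .
\end{equation}
In particular, $A=0$ for $\xi\ge5\pi/3$.

The difference $B=O(\xi^{3/2})$ of two such solutions satisfies $\xi^2|B(\xi)|\le7\int_0^\xi(\xi-\xi')|B(\xi')|\,d\xi'$ near $0$. Since $7\cdot\frac4{35}<1$, it vanishes near $0$. By Gronwall's lemma it then vanishes everywhere. Hence $A$ does not depend on $\upsilon$ or on the subsequence. By the symmetries of \eqref{volterra}, $A$ is real and parallel to $e_1$, and we regard it as a scalar. It is positive near $0$. By \eqref{volterra}, it cannot have a first zero in $(0,4\pi/3]$. In the integral, for $\xi\le5\pi/3$, at most one argument exceeds $4\pi/3$. So Gronwall's lemma, applied to the negative part of $A$, gives $A\ge0$ everywhere. Therefore
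\[
I_0:=\int_0^{2\pi}(1-\chi(\xi))\,(A*A*A)(\xi)\,(2\pi-\xi)\,A(2\pi-\xi)\,d\xi>0 .
\]

\textbf{Step 3: The Fourier coefficient.}
In \eqref{poisson} we move the $x_1$ contour to $\im\zeta=M+2$. There $e^{-iKx_1}=e^{-\rho_0K}e^{-2\pi i\zeta}$ and $dx=\delta^{3/2}d\zeta\,d\upsilon$. Lemma~\ref{lem:match} and Cauchy's estimate give
\[
|\Phi^{\rm in}|\le C\delta^{-1}\dd^{-4}\le C\delta^{-5}(|\zeta|+\upsilon^2)^{-4}+C\delta^{-1}.
\]
After the factor $e^{-\rho_0K}$ is removed, the last term contributes at most $C\delta^{-1}L^2=o(\delta^{-7/2})$. Dominated convergence applies to the rest. Pointwise, $G_{2L}\to1$, $\delta^5\Phi_2^{\rm in}\to0$, and
\[
\delta^5\Phi_1^{\rm in}\to-4i\int_0^\infty\Big(\big[(1-\chi)(A*A*A)\big]*[\xi A]\Big)(\xi)\,e^{i\xi\zeta'}d\xi .
\]
Integration against $e^{-2\pi i\zeta}d\zeta$ gives $-8\pi iI_0e^{-\pi\upsilon^2/\rho_0}$. So the integral in \eqref{poisson} with $n=e_1$ equals
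\[
\delta^{-7/2}e^{-\rho_0K}\big(-8\pi i\sqrt{\rho_0}\,I_0\;e_1\cdot e_j+o(1)\big).
\]
The case $n=e_2$ is symmetric, and $-n$ gives the complex conjugate. This proves \eqref{force} with $\Theta_0=16\pi\sqrt{\rho_0}\,I_0$, and with it Proposition~\ref{prop:barrier}.
\end{proof}

\appendix
\section{Some Lemmas}

\begin{lemma}\label{lem:profile}
The number $\rho_0$ is finite, and $U$ extends holomorphically to the tube $|\im x|<\rho_0$. In this tube, $U$ is bounded on every set where $x\cdot x+\rho_0^2$ is bounded away from zero, and
\[
(x\cdot x+\rho_0^2)\,U(x)-2\sqrt2\,x\to0\qquad\text{as }x\cdot x\to-\rho_0^2 .
\]
\end{lemma}

\begin{proof}
Let $g(z)=\psi(z)/z$. This function is even and solves $g''=-3g'/z-g+z^2g^3$. We have $U(x)=g(z)x$ with $z^2=x\cdot x$, and $|\im z|\le|\im x|$. It thus suffices to show three things: $\psi$ is holomorphic for $|\im z|<\rho_0$; it is bounded there away from $\pm i\rho_0$; and $(z-i\rho_0)\psi\to\sqrt2$ as $z\to i\rho_0$.

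\textbf{Step 1: The axes and the far field.}
On the positive real axis, $(z^3g')'=-z^3g(1-\psi^2)<0$. In the same way, $g(is)$ is positive and increasing on $[0,\rho_0)$. So $dg/d(z^2)<0$ for $z^2\in(-\rho_0^2,\infty)$. The function $\sigma(s)=sg(is)$ increases to infinity and satisfies
\[
\big(\sigma'^2-\tfrac12\sigma^4\big)'=-2\sigma'^2/s+2(1+s^{-2})\sigma\sigma' .
\]
For large $\sigma$, this gives first $\sigma'\le C\sigma^2$ and then $\sigma'^2=\frac12\sigma^4+O(\sigma^3)$. Hence $\rho_0<\infty$, and both $(\rho_0-s)\sigma$ and $(\rho_0-s)^2\sigma'$ tend to $\sqrt2$.

As $t\to0$, the equation for $t\psi(i\rho_0+t\zeta)$ converges to $V''=V^3$. The Cauchy data at $\zeta=-i$ converge to those of $\sqrt2/\zeta$. Continuous dependence along the lower unit half-circle gives the asserted behavior at $i\rho_0$.

Similarly, we can solve \eqref{ode} along vertical segments. This shows that the expansions of $\psi$ and $\psi'$ at $+\infty$ remain valid for $|\im z|\le\rho_0+1$. In particular, $\re\psi'>0>\re g'$ there when $\re z$ is large.

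\textbf{Step 2: A maximum principle.}
Let $B\in(0,\rho_0]$ be maximal such that $\psi$ is holomorphic for $|\im z|<B$. On the set $\re z\ge0$, $0\le\im z<B$, consider the continuous functions
\[
F_1=\frac{\im\psi}{\im z},\qquad F_2=-\frac{\im g}{\im(z^2)}.
\]
By Step 1, both are positive on the two axes and for large $\re z$. If they are not positive everywhere, there is a point $z_0$ in the open quadrant, of least imaginary part, at which one of them vanishes. Both are nonnegative on and below the horizontal line through $z_0$.

Suppose $F_1(z_0)=0$. Then at $z_0$ the numbers $\psi$ and $\psi'$ are real, $\psi'\le0$ and $\im\psi''\ge0$. Also $\psi\ge0$, because $F_2\ge0$. The numbers $\psi$ and $\psi'$ do not both vanish, so \eqref{ode} gives the contradiction
\[
\im\psi''=-\psi'\im(1/z_0)+\psi\im(1/z_0^2)<0 .
\]
Suppose $F_2(z_0)=0$. Then in the same way $g\ge0$, $g'\ge0$ and $\im g''\le0$ at $z_0$. This contradicts
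\[
\im g''=-3g'\im(1/z_0)+g^3\im(z_0^2)>0 .
\]
Hence $0<\arg\psi<\arg z<\pi/2$ in the open half-strip.

\textbf{Step 3: Removing singularities.}
By Step 2, $\psi^2$ maps the half-strip into the upper half-plane. Let $z_1=x_1+iB$ with $x_1>0$. The Schwarz--Pick lemma and Cauchy's estimate give $|\psi|\le Ct^{-1/2}$ and $|\psi'|\le Ct^{-3/2}$ at $z_1-it$. By scaling, the solution of \eqref{ode} with these data is holomorphic in a disc of radius $t^{3/4}/C$. For small $t$ this radius exceeds $t$, so $\psi$ is regular at $z_1$. If $B<\rho_0$, then $\psi$ is also regular at $iB$. By symmetry and Step 1, this contradicts the maximality of $B$. Thus $B=\rho_0$, and $\pm i\rho_0$ are the only singular points of the closed strip.
\end{proof}

\begin{lemma}\label{lem:symbol}
Let $0<\mu<\alpha$. Let $\mathcal M$ be a Fourier multiplier on $\R^2$ whose symbol has derivatives of each order $m$ bounded by $C_m(1+|\xi|)^{-\mu-m}$. Then $[\mathcal MF]_{\alpha-\mu}\le C[F]_\alpha$ for bounded holomorphic $F$, uniformly in $\rho'<\rho_0$.
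\end{lemma}

\begin{proof}
Decompose the symbol into pieces with $1+|\xi|\sim2^l$, $l\ge0$. The kernel of the $l$th piece is entire. For $|\im y|\le2^{-l}$ and any $m$, it is bounded by $C2^{(2-\mu)l}(1+2^l|y|)^{-m}$. To evaluate this piece at $x$, reduce $|\im x|$ by $\min(2^{-l},|\im x|)$ to obtain a point $x'$, and integrate over the slice $x'+\R^2$. On that slice $\dd\ge2^{-l}/C$. Since $\dd$ is Lipschitz,
\[
\dd(x)+2^{-l}\le C(1+2^l|y|)\,\dd(x'+y)\qquad\text{for }y\in\R^2 .
\]
The $l$th piece is therefore at most $C2^{-\mu l}(\dd(x)+2^{-l})^{-\alpha}[F]_\alpha$. Summing over $l$ proves the lemma.
\end{proof}

\end{document}
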